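\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sym}{\mathrm{Sym}_2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\begin{document}

\title[Toeplitz commutators on bounded symmetric domains]
{Vanishing and compact Toeplitz commutators on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On every bounded symmetric domain, we classify the pairs of bounded
pluriharmonic symbols whose Toeplitz operators commute on a standard
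weighted Bergman space or on the Hardy space. Commutativity holds exactly
when one of the three Brown--Halmos alternatives holds in each
irreducible factor. We also prove that such a commutator can be compact
and nonzero only on a ball or on the bidisk. No boundary regularity is
assumed, and the holomorphic parts of the symbols may be unbounded. The
proof transfers the commutation relation to the boundary faces and
reduces the irreducible case to symmetric $2\times2$ matrices. There a
Wronskian identity makes any exceptional pair rational, and reflection in
the Shilov boundary shows that its poles cannot be placed. We deduce
descriptions of essentially normal Toeplitz operators and of doubly
commuting multipliers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

On the Bergman space of the polydisk $\D^n$ with $n\ge3$, a compact
commutator of Toeplitz operators with bounded pluriharmonic symbols is
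zero \cite{CKL}. This fails on balls. It also fails on the bidisk, where
the symbol $z_1z_2+\bar z_1+\bar z_2$ gives an essentially normal operator
that is not normal. We ask which pairs commute on an arbitrary bounded
symmetric domain, and which of these domains carry nonzero compact
commutators.

Let $\Omega=\Omega_1\times\dots\times\Omega_s$ be a bounded symmetric
domain with irreducible factors $\Omega_i\subset Z_i$, realized as the
open unit ball of the spectral norm $\|\cdot\|$ on
$Z=Z_1\oplus\dots\oplus Z_s$. The word \emph{ball}, used alone, means a
Euclidean ball, the disk included. Let $G$ be the identity component of
$\Aut(\Omega)$ and let $K$ be the stabilizer of $0$, with normalized Haar
measure $dk$. Elements of $G$ are holomorphic near $\overline\Omega$. The
group $K$ is linear, preserves an inner product with norm $|\cdot|$, and
acts transitively on the Shilov boundary $S$.

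We fix a probability measure $\mu$ of one of two kinds. In the
\emph{Bergman case},
\[
 d\mu=\mathrm{const}\cdot\prod_{i=1}^s h_i(z_i,z_i)^{\alpha_i}\,dV,
 \qquad \alpha_i>-1,
\]
where $h_i$ is the Jordan triple determinant of $Z_i$ and $dV$ is
normalized volume. In the \emph{Hardy case}, $\mu$ is the $K$-invariant
measure on $S$. Let $\HH$ be the closure of the holomorphic polynomials in
$L^2(\mu)$, written $H^2(\Omega)$ in the Hardy case. If $P$ is the
orthogonal projection onto $\HH$, then $T_u=PM_u|_{\HH}$. In the Hardy
case a pluriharmonic symbol acts through its boundary values.

The space $\HH$ has a reproducing kernel on $\Omega$. With $\mathsf k_a$
the normalized kernel at $a$, the Berezin transforms of an operator $X$
and of a function $\Phi$ are
\[
 \widetilde X(a)=\langle X\mathsf k_a,\mathsf k_a\rangle,
 \qquad
 B\Phi(\phi(0))=\int\Phi\circ\phi\,d\mu\quad(\phi\in G).
\]
The function $\widetilde X$ determines $X$, and it tends to zero at
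$\partial\Omega$ when $X$ is compact. See \cite{FK,Loos,Upmeier} for this
background.

The commuting problem goes back to Brown and Halmos \cite{BH}. On the
Hardy space of the disk, two Toeplitz operators commute exactly when the
symbols are both holomorphic, both antiholomorphic, or affinely
dependent. Axler and \v Cu\v ckovi\'c \cite{AC} proved the Bergman space
version for bounded harmonic symbols. For pluriharmonic symbols on the
ball, Choe and Lee \cite{CL93} obtained partial results, and Zheng
\cite{Zheng} solved the problem on both the Bergman and the Hardy space.
Weighted spaces on the ball were considered by Lee \cite{Lee}. Compact
commutators were described by Stroethoff \cite{Stroethoff} on the disk and
by Choe and Lee \cite{CL98} on the ball.

On the polydisk, compactness is much more restrictive. Sun and Zheng
\cite{SZ} showed that analytic Bergman Toeplitz operators which doubly
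commute modulo compact operators doubly commute. Choe, Koo, and Lee
\cite{CKL} then treated all bounded pluriharmonic pairs and found the
threshold $n=3$ mentioned above. On the Hardy space of the bidisk, Ding,
Sun, and Zheng \cite{DSZ} solved the commuting problem for arbitrary
bounded symbols.

Less is known on irreducible domains of rank at least two. For
holomorphic $f$, the Bergman Hankel operator with symbol $\bar f$ is
compact only if $f$ is constant \cite{BBCZ}, which settles the pair
$(f,\bar f)$. Dawson, \'Olafsson, and Quiroga-Barranco \cite{DOQ}
constructed large commuting families from symbols invariant under
subgroups of $G$. To our knowledge, the commuting pluriharmonic pairs
have not been classified on any of these domains.

From now on, $u$ and $v$ are bounded pluriharmonic functions on $\Omega$,
and $C=[T_u,T_v]$. Our first result answers both questions in the
irreducible case.

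\begin{theorem}\label{thm:irreducible}
If $\Omega$ is irreducible and has rank at least two, then the following
conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $C=0$;
\item[\rm(ii)] $C$ is compact;
\item[\rm(iii)] $\widetilde C(a)\to0$ as $a\to\partial\Omega$;
\item[\rm(iv)] $u$ and $v$ are both holomorphic, or both antiholomorphic,
or $1,u,v$ are linearly dependent.
\end{enumerate}
\end{theorem}

The bidisk has rank two, so the rank alone does not explain this theorem.
The difference is that the directions of rank one form two isolated lines
in the bidisk, whereas they form a connected family in an irreducible
domain. Lemma~\ref{lem:lines} differentiates along this family. The
theorem does not extend to sums of commutators; see
Example~\ref{ex:sum}.

Our second result covers all bounded symmetric domains.

\begin{theorem}\label{thm:general}
Let $\Omega=\Omega_1\times\dots\times\Omega_s$ be as above.
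\begin{enumerate}
\item[\rm(a)] $C=0$ if and only if, for each $i$, at least one of the
following holds:
\begin{enumerate}
\item[\rm(1)] $u$ and $v$ are holomorphic in $z_i$;
\item[\rm(2)] $u$ and $v$ are antiholomorphic in $z_i$;
\item[\rm(3)] $\beta u+\gamma v$ is independent of $z_i$ for some
constants $(\beta,\gamma)\ne(0,0)$.
\end{enumerate}
\item[\rm(b)] Suppose that $\Omega$ is neither a ball nor the bidisk. If
$\widetilde C\to0$ at $\partial\Omega$, and in particular if $C$ is
compact, then $C=0$.
\end{enumerate}
\end{theorem}

Both exceptions in (b) are necessary for every choice of $\mu$; see
Example~\ref{ex:bidisk}.

We use Zheng's theorem as the case of rank one, and we borrow several
techniques. Radialization comes from \cite{AC}. Lemma~\ref{lem:face} is a
weak form of the description of the Berezin transform on boundary faces
due to Arazy and Engli\v s \cite{AE}. The idea of deriving interior
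identities from Fatou limits on faces is due to Mok and Tsai \cite{MT}.
Limit pairs and Wronskians of first derivatives were used to study compact
commutators on the harmonic Bergman space by Cui, Huang, Lu, and Zu
\cite{CHLZ}.

Section~\ref{sec:irreducible} constructs the traces of the symbols on
faces, treats symmetric $2\times2$ matrices, and proves
Theorem~\ref{thm:irreducible}. Section~\ref{sec:products} proves
Theorem~\ref{thm:general} by two applications of maximum principles.
Corollaries and examples are given in Section~\ref{sec:consequences}.

\section{Commutators on irreducible domains}\label{sec:irreducible}

Lemmas~\ref{lem:berezin}--\ref{lem:traces} hold for every bounded
symmetric domain and will be used again in Section~\ref{sec:products}.
Write
\[
 u=f_1+\bar g_1,\qquad v=f_2+\bar g_2,\qquad F=f_1\bar g_2-f_2\bar g_1,
\]
with $f_j,g_j$ holomorphic. The nonconstant homogeneous terms of $f_j$ and
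$\bar g_j$ are mutually orthogonal on $S$, so
$f_j,g_j\in H^2(\Omega)\subset\HH$. For $\xi,\eta\in Z$ we have
\begin{equation}\label{eq:levi}
 \partial_\xi\bar\partial_\eta F
 =\partial_\xi f_1\,\overline{\partial_\eta g_2}
  -\partial_\xi f_2\,\overline{\partial_\eta g_1}
 =\partial_\xi u\,\bar\partial_\eta v-\partial_\xi v\,\bar\partial_\eta u.
\end{equation}
We shall use polarization: if $p_j,q_j$ are holomorphic on a connected
complex manifold and $\sum p_j\bar q_j=0$, then
$\sum p_j(z)\overline{q_j(w)}=0$ for all $z,w$.

\begin{lemma}\label{lem:berezin}
We have $\widetilde C=F-BF$. Moreover, $F$ is pluriharmonic in $z_i$ if
and only if one of the conditions \textup{(1)--(3)} of
Theorem~\ref{thm:general} holds for $i$.
\end{lemma}
\begin{proof}
For $\phi\in G$, the usual weighted composition unitary sends
$\mathsf k_{\phi(0)}$ to a unimodular constant and conjugates $T_u$ to
$T_{u\circ\phi}$. It therefore suffices to check the formula at $0$.
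Neither side changes when constants are added to $f_j,g_j$, so we may
assume that these functions vanish at $0$. Then
\[
 \langle C1,1\rangle
 =\langle Pv,P\bar u\rangle-\langle Pu,P\bar v\rangle
 =\langle f_2,g_1\rangle-\langle f_1,g_2\rangle=F(0)-BF(0).
\]

By \eqref{eq:levi} and polarization, $F$ is pluriharmonic in $z_i$ exactly
when the vectors $(\partial_\xi u,\partial_\xi v)(z)$ and
$(\bar\partial_\eta u,\bar\partial_\eta v)(w)$ are linearly dependent for
all $z,w\in\Omega$ and $\xi,\eta\in Z_i$. This means that all vectors of
the second family vanish, or all vectors of the first family vanish, or
both families lie in one line of $\C^2$. These are conditions (1), (2),
and (3).
\end{proof}

In view of this lemma, the main theorem of \cite{Zheng}, due to \cite{AC}
for the disk, takes the following form.

\begin{theorem}[Zheng]\label{thm:zheng}
If $\Omega$ is a ball and $T_u,T_v$ commute on its unweighted Bergman
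space, then $F$ is pluriharmonic.
\end{theorem}

We recall the structure of the boundary from \cite{Loos}; see also
\cite{AE,Upmeier}. A tripotent is an element $c\in Z$ with $\{c,c,c\}=c$.
Let $Z_c$ be its Peirce zero space and put $\Omega_c=\Omega\cap Z_c$.
\begin{itemize}
\item The closure $\overline\Omega$ is the disjoint union of the faces
$c+\Omega_c$, and $S$ consists of the tripotents with $Z_c=0$. On
$\overline\Omega$ we have
$\operatorname{Re}\langle z,c\rangle\le|c|^2$, with equality exactly on
$c+\overline\Omega_c$.
\item The flows of the vector fields $a-\{z,a,z\}$, $a\in Z_c$, generate a
subgroup $G_c\subset G$. Its restriction to $\Omega_c$ is the identity
component of $\Aut(\Omega_c)$, and $\psi(tc+w)=tc+\psi(w)$ for
$\psi\in G_c$, $0\le t\le1$, and $w\in\overline\Omega_c$. We put
$K_c=G_c\cap K$.
\item The flow of $c-\{z,c,z\}$ provides $\tau_t\in G$, $0\le t<1$, which
commute with $G_c$ and satisfy $\tau_t(w)=tc+w$ for $w\in\Omega_c$.
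\end{itemize}

\begin{lemma}\label{lem:extension}
If $f\in H^2(\Omega)$, then the map $\mathbf f:\Omega\to L^2(K)$ given by
$\mathbf f(z)(k)=f(kz)$ extends continuously to $\overline\Omega$.
\end{lemma}
\begin{proof}
Let $p$ be a polynomial and let $y\in L^2(K)$. The modulus of the
polynomial $\langle\mathbf p(z),y\rangle$ attains its maximum over
$\overline\Omega$ on $S$. Since $K$ is transitive on $S$, it follows that
$\|\mathbf p(z)\|_{L^2(K)}\le\|p\|_{H^2}$ on $\overline\Omega$. Now
approximate $f$ by polynomials.
\end{proof}

Fix a sequence $\rho_n\uparrow1$ such that, for
$f\in\{f_1,f_2,g_1,g_2\}$ and $z,z'\in\overline\Omega$,
\begin{equation}\label{eq:rho}
 \|\mathbf f(z)-\mathbf f(z')\|_{L^2(K)}\le2^{-n}
 \quad\text{whenever }\|z-z'\|\le1-\rho_n.
\end{equation}
Define $f(z)=\lim f(\rho_nz)$ at each $z\in\overline\Omega$ where the limit
exists, and extend $u,v,F$ accordingly. For every $z\in\overline\Omega$,
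the function $k\mapsto f(kz)$ then represents $\mathbf f(z)$.

Let $c$ be a tripotent. Integrating \eqref{eq:rho} over $\Omega_c$ shows
that, for almost every $k$, the functions $w\mapsto f(\rho_nk(c+w))$
converge in $L^2(\Omega_c)$, and hence locally uniformly. For such $k$ the
\emph{traces}
\[
 u_{c,k}(w)=u(k(c+w)),\qquad v_{c,k}(w)=v(k(c+w))
\]
are bounded and pluriharmonic on $\Omega_c$, and the function attached to
this pair is $F_{c,k}(w)=F(k(c+w))$. For $\chi\in C(K)$, put
\[
 F_\chi(z)=\int_KF(kz)\chi(k)\,dk.
\]
By Lemma~\ref{lem:extension}, $F_\chi$ is continuous on
$\overline\Omega$, and Fubini's theorem gives $B(F_\chi)=(BF)_\chi$.

Call $\Phi\in C(\overline\Omega)$ \emph{almost fixed} if $\Phi-B\Phi\to0$
at $\partial\Omega$. By Lemma~\ref{lem:berezin}, every $F_\chi$ is almost
fixed when $\widetilde C\to0$ at $\partial\Omega$.

\begin{lemma}\label{lem:face}
Let $c\notin S$ be a nonzero tripotent. There is a $K_c$-invariant
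probability measure $m_c$ on $\overline\Omega_c$, not a point mass, such
that every almost fixed $\Phi$ satisfies
\begin{equation}\label{eq:face}
 \Phi(c+\psi(0))=\int\Phi(c+\psi(w))\,dm_c(w),\qquad\psi\in G_c.
\end{equation}
In particular, $\psi_*m_c$ has barycenter $\psi(0)$.
\end{lemma}
\begin{proof}
The measure $(\tau_t)_*\mu$ is $K_c$-invariant and has barycenter
$\tau_t(0)=tc$. Take a weak-$*$ limit along a sequence $t\to1$. It has
barycenter $c$, so it is carried by $c+\overline\Omega_c$. Let $m_c$ be its
translate by $-c$.

Fix $w_0\in\Omega_c\setminus\{0\}$. Evaluation at $w_0$ is bounded on
$\HH$, so
\[
 |w_0|^2=|\tau_t(w_0)-tc|^2\le M\int|\tau_t-tc|^2\,d\mu
\]
with $M$ independent of $t$. Hence $\int|w|^2\,dm_c>0$. Since its
barycenter is $0$, the measure $m_c$ is not a point mass. Finally,
\[
 B\Phi(tc+\psi(0))=\int\Phi\circ\psi\;d(\tau_t)_*\mu,
\]
and passing to the limit gives \eqref{eq:face}. The last assertion follows
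because $B$ fixes linear functions.
\end{proof}

\begin{lemma}\label{lem:maximum}
Let $X\subset Z$ be compact, and let $\Phi\in C(X)$ vanish on
$X_0\subset X$. Suppose that each $x\in X\setminus X_0$ is the barycenter
of a probability measure $\nu\ne\delta_x$ on $X$ with
$\Phi(x)=\int\Phi\,d\nu$. Then $\Phi=0$.
\end{lemma}
\begin{proof}
Among the points where $|\Phi|$ is maximal, choose $x$ with $|x|$ largest.
If $x\notin X_0$, the corresponding $\nu$ is carried by such points. This
contradicts $\int|y|^2\,d\nu(y)>|x|^2$.
\end{proof}

Let $\sigma_c$ be the $K_c$-invariant probability measure on the Shilov
boundary of $\Omega_c$. We call $\Psi\in C(\overline\Omega_c)$ a
\emph{Poisson--Szeg\H o integral} if
$\Psi(\psi(0))=\int\Psi\circ\psi\,d\sigma_c$ for all $\psi\in G_c$. Such a
function satisfies
\begin{equation}\label{eq:orbit}
 \int_{K_c}\Psi(\psi(lw))\,dl=\Psi(\psi(0)),
 \qquad \psi\in G_c,\quad w\in\overline\Omega_c.
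\end{equation}
Indeed, for $w=\psi'(0)$ the left side is
$\iint\Psi(\psi l\psi'(\zeta))\,dl\,d\sigma_c(\zeta)$. The inner integral
equals $\int\Psi\circ\psi\,d\sigma_c$, because $K_c$ is transitive on the
Shilov boundary. Continuity gives the remaining $w$.

\begin{lemma}\label{lem:traces}
Let $c\notin S$ be a nonzero tripotent.
\begin{enumerate}
\item[\rm(a)] Suppose that $F_\chi(c+\cdot)$ is a Poisson--Szeg\H o
integral for every $\chi\in C(K)$. Then, for almost every $k$, the Toeplitz
operators with symbols $u_{c,k}$ and $v_{c,k}$ commute on the unweighted
Bergman space of $\Omega_c$.
\item[\rm(b)] If $\widetilde C\to0$ at $\partial\Omega$ and $\Omega_c$ is a
ball, then $F_{c,k}$ is pluriharmonic for almost every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Integrate \eqref{eq:orbit} over $w\in\Omega_c$. Since $\chi$ is
arbitrary, for each $\psi\in G_c$ we obtain
\[
 F_{c,k}(\psi(0))=\int_{\Omega_c}F_{c,k}\circ\psi\,dV
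 \quad\text{for almost every }k.
\]
Apply Lemma~\ref{lem:berezin} on $\Omega_c$. For almost every $k$, the
Berezin transform of the commutator vanishes on a countable dense subset
of $\Omega_c$, so the commutator is zero.

(b) Every continuous function on the sphere $\partial\Omega_c$ extends to a
Poisson--Szeg\H o integral \cite[Section~3.3]{Rudin}. Let $\Psi$ be the
extension of $F_\chi(c+\cdot)|_{\partial\Omega_c}$. By \eqref{eq:orbit} and
the $K_c$-invariance of $m_c$, we have
$\Psi(\psi(0))=\int\Psi\circ\psi\,dm_c$. The function $F_\chi(c+\cdot)$ has
the same property by Lemma~\ref{lem:face}. Lemma~\ref{lem:maximum}, with
$X=\overline\Omega_c$ and $X_0=\partial\Omega_c$, shows that the two
functions agree. Now use (a) and Theorem~\ref{thm:zheng}.
\end{proof}

We next study the space $\Sym$ of complex symmetric $2\times2$ matrices and
its unit ball $\E=\{W\in\Sym:\|W\|<1\}$. The matrices
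\[
 \xi(t)=\begin{pmatrix}1&t\\t&t^2\end{pmatrix},\qquad t\in\C,
\]
span $\Sym$. On functions of $(W,t)$, let $D$ and $D'$ be the derivatives
with respect to $W$ in the directions $\xi(t)$ and $\xi'(t)$. Then
$DD'=D'D$ and $\partial_tD=D\partial_t+D'$.

\begin{lemma}\label{lem:lines}
Let $p_1,p_2$ be holomorphic on a domain in $\Sym$, with $1,p_1,p_2$
linearly independent. Suppose that the meromorphic function
$\lambda=Dp_2/Dp_1$ satisfies $D\lambda=0$. Then
$\lambda_t=\partial_t\lambda$ is not identically zero,
\begin{equation}\label{eq:lines}
 D(\lambda_t^2\,Dp_1)=0,
\end{equation}
and $p_1,p_2$ are rational.
\end{lemma}
\begin{proof}
If $\lambda_t\equiv0$, then $\lambda$ is a function of $W$ whose derivative
vanishes in every direction $\xi(t)$. Thus $\lambda$ is constant, and so
is $p_2-\lambda p_1$, contrary to the hypothesis.

Differentiating $D\lambda=0$ in $t$ gives $D'\lambda=-D\lambda_t$. Hence
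\begin{equation}\label{eq:affine}
 D^2\lambda_t=-D'D\lambda=0.
\end{equation}
The definition of $\lambda$ and its derivative in $t$ read
\[
 Dp_2=\lambda Dp_1,\qquad D'p_2=\lambda D'p_1+\lambda_tDp_1.
\]
Apply $D'$ to the first identity and $D$ to the second, and subtract. The
result is
\[
 0=(D\lambda_t-D'\lambda)Dp_1+\lambda_tD^2p_1
  =2(D\lambda_t)Dp_1+\lambda_tD^2p_1,
\]
which proves \eqref{eq:lines}.

Fix a generic pair $(W,t)$. Along the line $x\mapsto W+x\xi(t)$, the
function $\lambda$ is constant and $\lambda_t$ is affine, by
\eqref{eq:affine}. By \eqref{eq:lines}, both $Dp_1$ and $Dp_2$ are constant
multiples of $\lambda_t^{-2}$ on this line. Therefore
\[
 2\,Dp_j\,D^3p_j=3(D^2p_j)^2,\qquad j=1,2,
\]
first for generic $(W,t)$ and then everywhere. This is the vanishing of
the Schwarzian derivative. So on every line with direction $\xi(t)$, the
function $p_j$ is locally constant or M\"obius. In linear coordinates with
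basis $\xi(-1),\xi(0),\xi(1)$, it is thus holomorphic on a polydisk and
rational in each variable separately. Such a function is rational
\cite[Chapter~IX]{BM}.
\end{proof}

For a $2\times2$ matrix $A$ with transpose $A^{\mathsf T}$, put
\[
 L_A(\zeta)=A\diag(1,\zeta)A^{\mathsf T}.
\]
When $A$ is unitary, $L_A(\D)$ is a boundary face of $\E$.

\begin{proposition}\label{prop:siegel}
Let $u,v$ be bounded and pluriharmonic on $\E$, and let $\rho_n\uparrow1$
be any sequence. Suppose that, for almost every $A\in U(2)$,
\begin{equation}\label{eq:hypothesis}
 \partial_\zeta\partial_{\bar\zeta}\,F(\rho_nL_A(\zeta))\longrightarrow0
 \qquad\text{locally uniformly on }\D.
\end{equation}
Then $F$ is pluriharmonic on $\E$.
\end{proposition}
\begin{proof}
We begin with two observations. First, a bounded holomorphic function on
the matrix ball $\{\|A\|<1\}$ has radial limits almost everywhere on
$U(2)$, and it is zero if these limits vanish on a set of positive
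measure. To see this, apply the theorems of Fatou and Riesz on the disks
$\D A$. In the second assertion they show that each homogeneous term
vanishes on a subset of $U(2)$ of positive measure. A holomorphic
polynomial with this property is zero.

Second, if $x,y$ are the columns of $A$ and $y_1\ne0$, then
\[
 L_A(\zeta)=xx^{\mathsf T}+\zeta y_1^2\,\xi(t),\qquad t=y_2/y_1.
\]
Thus $\partial_\zeta$ corresponds to $y_1^2D$. The map
$(A,\zeta)\mapsto(L_A(\zeta),t)$ is a submersion where $A$ is invertible,
since varying $x$ and $\zeta$ already produces every direction in $\Sym$.
Consequently a meromorphic identity in $(W,t)$ can be tested in the
variables $(A,\zeta)$.

\smallskip
\noindent\textit{Step 1: boundary values.}
For $\|A\|<1$, set
\[
 a_j(A,\zeta)=(f_j\circ L_A)'(\zeta),\qquad
 b_j(A,\zeta)=(g_j\circ L_A)'(\zeta).
\]
The harmonic functions $u\circ L_A$ and $v\circ L_A$ are uniformly bounded.
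Hence $f_j\circ L_A$ and $g_j\circ L_A$, with their values at $0$
subtracted, are bounded in $H^2(\D)$. Their Taylor coefficients are bounded
holomorphic functions of $A$. It follows that, for almost every
$A\in U(2)$, the radial limits $a_j(A,\cdot)$ and $b_j(A,\cdot)$ exist
locally uniformly on $\D$ and are derivatives of $H^2(\D)$ functions. By
the two observations, if $f_j$ is nonconstant, then
$a_j(A,\cdot)\not\equiv0$ for almost every $A\in U(2)$. The same holds for
$g_j$ and $b_j$. Since $\rho L_A=L_{\sqrt\rho A}$, the hypothesis gives
\begin{equation}\label{eq:boundary}
 a_1\bar b_2=a_2\bar b_1\quad\text{on }\D,
 \quad\text{for almost every }A\in U(2).
\end{equation}

An invertible linear change of the pair $(u,v)$ multiplies $F$ by a nonzero
constant. If $1,f_1,f_2$ are linearly dependent, we may therefore assume
that $f_2$ is constant. Then \eqref{eq:boundary} shows that $f_1$ or $g_2$
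is constant, and $F$ is pluriharmonic. The case in which $1,g_1,g_2$ are
dependent is symmetric. We now assume that both triples are independent,
and we derive a contradiction.

\smallskip
\noindent\textit{Step 2: rationality.}
By \eqref{eq:boundary}, the meromorphic function $a_2/a_1$ of $\zeta$ is the
conjugate of $b_2/b_1$, so it is constant. Thus, for almost every
$A\in U(2)$, there is $\kappa=\kappa(A)\in\C$ such that
\begin{equation}\label{eq:kappa}
 a_2=\kappa a_1,\qquad b_2=\bar\kappa b_1.
\end{equation}
For fixed $\zeta$, the Wronskian
$a_1\partial_\zeta a_2-a_2\partial_\zeta a_1$ is a bounded holomorphic
function of $A$ with zero radial limits. It therefore vanishes
identically. This says that $\lambda=Df_2/Df_1$ satisfies $D\lambda=0$. By
Lemma~\ref{lem:lines}, $f_1$ and $f_2$ are rational. The same argument
applies to $g_1$ and $g_2$.

A nonzero polynomial on $\Sym$ vanishes identically on the line $L_A(\C)$
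only for $A$ in a null subset of $U(2)$. So, for almost every unitary $A$,
the functions $f_j\circ L_A$ and $g_j\circ L_A$ are well-defined rational
functions with derivatives $a_j(A,\cdot)$ and $b_j(A,\cdot)$. They are
nonconstant and belong to $H^2(\D)$. In particular, they have no poles in
$\overline\D$.

\smallskip
\noindent\textit{Step 3: reflection.}
Define rational functions on $\Sym$ by
\[
 g_j^\#(W)=\overline{g_j\bigl(\overline W^{\,-1}\bigr)}.
\]
The functions $1,g_1^\#,g_2^\#$ are linearly independent. For unitary $A$ we
have $\overline{L_A(\zeta)}^{\,-1}=L_A(1/\bar\zeta)$, and hence
\begin{equation}\label{eq:reflection}
 (g_j^\#\circ L_A)(\zeta)=\overline{(g_j\circ L_A)(1/\bar\zeta)}.
\end{equation}
By \eqref{eq:kappa}, the function $(g_2^\#-\kappa g_1^\#)\circ L_A$ is
constant, as is $(f_2-\kappa f_1)\circ L_A$. Therefore
\[
 (g_2^\#\circ L_A)'\,(f_1\circ L_A)'=(g_1^\#\circ L_A)'\,(f_2\circ L_A)'
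\]
for almost every $A\in U(2)$. Both sides are rational in $(A,\zeta)$, so
they agree identically. Thus $Dg_2^\#/Dg_1^\#=\lambda$.

Apply \eqref{eq:lines} to the pairs $(f_1,f_2)$ and $(g_1^\#,g_2^\#)$, which
have the same $\lambda$. Dividing, we obtain $D(Dg_1^\#/Df_1)=0$, that is,
\[
 Df_1\,D^2g_1^\#=Dg_1^\#\,D^2f_1.
\]
Hence, for almost every unitary $A$, the nonconstant rational functions
$f_1\circ L_A$ and $g_1^\#\circ L_A$ have proportional derivatives. They
therefore have the same nonempty set of poles on the Riemann sphere. By
Step~2, the poles of the first lie outside $\overline\D$. By Step~2 and
\eqref{eq:reflection}, the poles of the second lie in $\D$. This is the
required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. So is
(iv)$\Rightarrow$(i), because holomorphic symbols give multiplication
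operators and antiholomorphic symbols give their adjoints.

Assume (iii). Let $e_1,\dots,e_r$ be a frame of orthogonal primitive
tripotents, and put $c_j=e_1+\dots+e_j$, with $c_0=0$. For $0\le j\le r-1$
we prove the following statement by descending induction:
\begin{equation}\tag{$\mathrm H_j$}
 \zeta\longmapsto F\bigl(k(c_j+\zeta e_{j+1})\bigr)
 \ \text{ is harmonic on $\D$ for almost every }k\in K.
\end{equation}
Since $r\ge2$, the tripotent $c_{r-1}$ is nonzero, and $\Omega_{c_{r-1}}$ is
a ball. Thus $(\mathrm H_{r-1})$ follows from Lemma~\ref{lem:traces}(b).

Suppose that $(\mathrm H_j)$ holds for some $j\ge1$, and put $c=c_{j-1}$.
Because $Z$ is irreducible, the Peirce two space of $e_j+e_{j+1}$ is the
complexification of a simple Euclidean Jordan algebra of rank two. In it,
$e_j$, $e_{j+1}$, and a nonzero self-adjoint element of their joint Peirce
space span a copy of $\Sym$. This gives an isometric triple homomorphism
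\[
 \iota:\Sym\longrightarrow Z_c,\qquad
 \iota\diag(\zeta_1,\zeta_2)=\zeta_1e_j+\zeta_2e_{j+1}.
\]
The maps $W\mapsto AWA^{\mathsf T}$, $A\in U(2)$, are products of
exponentials of the derivations $\pm i\{x,x,\cdot\}$ with $x\in\Sym$. The
corresponding derivations $\pm i\{\iota x,\iota x,\cdot\}$ of $Z$
annihilate $c$. Hence, for each $A\in U(2)$, there is $k_A\in K$ with
\begin{equation}\label{eq:lift}
 k_A(c+\iota W)=c+\iota(AWA^{\mathsf T}),\qquad W\in\Sym.
\end{equation}

Let $f$ be one of $f_1,f_2,g_1,g_2$. Integrating \eqref{eq:rho} over
$\zeta\in\D$ shows that, for almost every $k$,
\[
 f\bigl(k(c+\rho_n(e_j+\zeta e_{j+1}))\bigr)\longrightarrow
 f\bigl(k(c_j+\zeta e_{j+1})\bigr)
\]
in $L^2(\D)$. These functions are holomorphic in $\zeta$, so the
convergence is locally uniform. By $(\mathrm H_j)$,
\[
 \partial_\zeta\partial_{\bar\zeta}\,
 F\bigl(k(c+\rho_n\,\iota\diag(1,\zeta))\bigr)\longrightarrow0
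\]
locally uniformly, for almost every $k$. For each fixed $A$ we may replace
$k$ by $kk_A$. By \eqref{eq:lift} and Fubini's theorem, for almost every
$k$ the pair $u_{c,k}\circ\iota$, $v_{c,k}\circ\iota$ satisfies
\eqref{eq:hypothesis} for almost every $A$.
Proposition~\ref{prop:siegel} shows that $F_{c,k}\circ\iota$ is
pluriharmonic on $\E$. Restriction to the matrices $\diag(\zeta,0)$ gives
$(\mathrm H_{j-1})$.

By $(\mathrm H_0)$ and continuity in $k$, we have
$\partial_\xi\bar\partial_\xi F(0)=0$ for all $\xi\in\C^*Ke_1$. This set
consists of the elements of rank one. It is a connected complex manifold,
and it spans $Z$. Polarization therefore gives
$\partial_\xi\bar\partial_\eta F(0)=0$ for all $\xi,\eta\in Z$.

For $\phi\in G$, the pair $u\circ\phi,v\circ\phi$ also satisfies (iii). So
the same conclusion holds for $F\circ\phi$, and $F$ is pluriharmonic on
$\Omega$. Lemma~\ref{lem:berezin} now gives (iv).
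\end{proof}

\section{Commutators on product domains}\label{sec:products}

When a factor $\Omega_i$ has been chosen, we write
$\Omega=\Omega_i\times\Omega'$ and denote points by $(z,w)$. The groups $G$
and $K$, the boundary $S$, and the measure $\mu$ split in the same way.

\begin{proposition}\label{prop:commuting}
We have $C=0$ if and only if $F$ is pluriharmonic in each $z_i$
separately.
\end{proposition}
\begin{proof}
For $\phi\in G$, let $R_\phi(x)=\int_KF(\phi(kx))\,dk$. By
Lemma~\ref{lem:extension}, applied to the pair $u\circ\phi,v\circ\phi$, this
function extends continuously to $\overline\Omega$. It is constant on $S$,
and $\int R_\phi\,d\mu=BF(\phi(0))$.

Suppose that $F$ is separately pluriharmonic. Then so is $F\circ\phi$.
Since $K$ contains the scalar rotations of each factor,
$R_\phi\equiv F(\phi(0))$. Hence $BF=F$ and $C=0$.

Conversely, suppose that $C=0$. Then $BR_\phi=R_\phi$. Apply
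Lemma~\ref{lem:maximum} with $X=\overline\Omega$ and $X_0=S$ to $R_\phi$
minus its value on $S$. At an interior point $\psi(0)$ use the measure
$\psi_*\mu$, and at the other points of $\overline\Omega\setminus S$ use
Lemma~\ref{lem:face}. We find that $R_\phi\equiv F(\phi(0))$.

Write $\phi=(\psi,\phi')$ and $w=\phi'(0)$. Integrating $R_\phi(z,0)$ over
$z\in\Omega_i$ gives
\[
 \int_{\Omega_i}F(\psi(z),w)\,dV(z)=F(\psi(0),w).
\]
By Lemma~\ref{lem:berezin}, the Toeplitz operators with symbols
$u(\cdot,w)$ and $v(\cdot,w)$ commute on the unweighted Bergman space of
$\Omega_i$. Theorem~\ref{thm:zheng} or Theorem~\ref{thm:irreducible},
according to the rank of $\Omega_i$, shows that $F(\cdot,w)$ is
pluriharmonic.
\end{proof}

For the rest of this section let $s\ge2$. Having chosen a factor, fix
$z\in\Omega_i$ and $\xi,\eta\in Z_i$, and put
\[
 J(w)=\partial_\xi\bar\partial_\eta F(z,w),\qquad w\in\Omega'.
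\]

\begin{lemma}\label{lem:decay}
If $\widetilde C\to0$ at $\partial\Omega$, then $J(w)\to0$ as
$w\to\partial\Omega'$.
\end{lemma}
\begin{proof}
\textit{Bergman case.}
Let $w_n\to\partial\Omega'$, and choose $\phi_n=(\mathrm{id},\phi_n')\in G$
with $\phi_n'(0)=w_n$. After passing to a subsequence, $u\circ\phi_n$ and
$v\circ\phi_n$ converge locally uniformly, with all derivatives, to bounded
pluriharmonic functions $u_\infty$ and $v_\infty$. By dominated convergence,
the corresponding Toeplitz operators converge strongly. The Berezin
transform of $[T_{u_\infty},T_{v_\infty}]$ at $a$ is thus
$\lim\widetilde C(\phi_n(a))=0$, so this commutator vanishes. By
\eqref{eq:levi} and Proposition~\ref{prop:commuting},
\[
 \lim J(w_n)=\bigl(\partial_\xi u_\infty\,\bar\partial_\eta v_\infty
 -\partial_\xi v_\infty\,\bar\partial_\eta u_\infty\bigr)(z,0)=0.
\]
Since the original sequence was arbitrary, the assertion follows.

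\smallskip
\noindent\textit{Hardy case.}
Let $c=(0,c')$ with $c'\in S'$. Then $\Omega_c=\Omega_i$, and $\tau_t$ acts
trivially on this factor. The measure constructed in
Lemma~\ref{lem:face} is therefore $m_c=\sigma_c$, and \eqref{eq:face} says
that $F_\chi(\cdot,c')$ is a Poisson--Szeg\H o integral. By
Lemma~\ref{lem:traces}(a) and Proposition~\ref{prop:commuting}, almost all
$F_{c,k}$ are pluriharmonic. Integration in $k$ shows that
$F_\chi(\cdot,c')$ is pluriharmonic on $\Omega_i$, for every $c'\in S'$.

Integrating first over the Shilov boundary of $\Omega_i$, we obtain
\[
 B(F_\chi)(x,\phi'(0))=\int_{S'}F_\chi(x,\phi'(c'))\,d\mu'(c'),
 \qquad x\in\Omega_i.
\]
Thus $(BF)_\chi$ is pluriharmonic in the first variable. Letting $\chi$ run
through an approximate identity, we see that $BF$ is too.

As $w\to\partial\Omega'$, the function $(F-BF)(\cdot,w)$ tends to zero
uniformly. Hence $\partial_\xi\bar\partial_\eta F(\cdot,w)\to0$ in the sense
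of distributions. By \eqref{eq:levi} and the interior estimates for bounded
harmonic functions, these functions are locally bounded and locally
equicontinuous on $\Omega_i$, uniformly in $w$. So they converge to zero
pointwise.
\end{proof}

\begin{lemma}\label{lem:level}
Let $p_1,p_2,q_1,q_2$ be holomorphic on a bounded domain of dimension at
least two. If $p_1\bar q_2-p_2\bar q_1$ tends to zero at the boundary, then
it vanishes identically.
\end{lemma}
\begin{proof}
Fix a point $w_0$. There is nothing to prove at $w_0$ if
$p_1(w_0)=p_2(w_0)=0$. By symmetry, assume that $p_1(w_0)\ne0$, and put
$\kappa=p_2(w_0)/p_1(w_0)$. Let $Y$ be an irreducible component through
$w_0$ of the analytic set $\{p_2=\kappa p_1\}$. It is closed in the domain
and has positive dimension, so it is not compact. On $Y$,
\[
 |p_1\bar q_2-p_2\bar q_1|=|p_1(q_2-\bar\kappa q_1)|.
\]
The function $p_1(q_2-\bar\kappa q_1)$ is holomorphic on $Y$ and tends to
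zero outside compact subsets of $Y$. By the maximum principle it vanishes
on $Y$, and in particular at $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (a) follows from Proposition~\ref{prop:commuting} and
Lemma~\ref{lem:berezin}.

For $s=1$, part (b) is contained in Theorem~\ref{thm:irreducible}. Let
$s\ge2$ and choose a factor $\Omega_i$. By
Proposition~\ref{prop:commuting}, it suffices to show that $F$ is
pluriharmonic in $z_i$, that is, $J\equiv0$ for all $z,\xi,\eta$. If
$\dim\Omega'\ge2$, this follows from \eqref{eq:levi} and
Lemmas~\ref{lem:decay} and~\ref{lem:level}.

Otherwise $\Omega=\Omega_i\times\D$, and $\dim\Omega_i\ge2$ because $\Omega$
is not the bidisk. The preceding case, applied to the factor $\D$, shows
that $F$ is harmonic in $w$. Hence $J$ is harmonic on $\D$. It tends to
zero at the circle by Lemma~\ref{lem:decay}, so $J\equiv0$.
\end{proof}

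\section{Consequences and examples}\label{sec:consequences}

The conditions in Theorem~\ref{thm:general}(a) do not involve $\mu$. A
pluriharmonic pair that commutes on one of the spaces $\HH$ therefore
commutes on all of them. We record two special cases.

\begin{corollary}\label{cor:normal}
The operator $T_u$ is normal if and only if, for each $i$, there is a
unimodular constant $\gamma_i$ such that $\operatorname{Re}(\gamma_iu)$ is
independent of $z_i$. If $\Omega$ is neither a ball nor the bidisk, every
essentially normal $T_u$ is normal. In particular, on an irreducible domain
of rank at least two, $T_u$ is essentially normal exactly when $u(\Omega)$
lies on a real line.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:general} with $v=\bar u$. Each of the conditions (1)
and (2) makes $u$ independent of $z_i$. Condition (3) holds exactly when
some nonzero real linear functional of $u$ is independent of $z_i$.
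\end{proof}

\begin{corollary}\label{cor:doubly}
For $f,g\in H^\infty(\Omega)$, we have $[T_f,T_g^*]=0$ if and only if, for
each $i$, one of $f,g$ is independent of $z_i$. Thus $\HH$ has two
nonconstant doubly commuting multipliers exactly when $\Omega$ is
reducible. If $\Omega$ is irreducible of rank at least two and $f,g$ are
nonconstant, then $[T_f,T_g^*]$ is not compact.
\end{corollary}
\begin{proof}
For $u=f$ and $v=\bar g$, each of the conditions (1)--(3) makes $f$ or $g$
independent of $z_i$. Conversely, such independence gives (3). Now apply
Theorems~\ref{thm:irreducible} and~\ref{thm:general}.
\end{proof}

\begin{example}\label{ex:bidisk}
On a ball, $[T_{\bar z_1},T_{z_1}]$ is diagonal in the monomial basis, with
eigenvalues tending to zero. It is therefore compact, and it is nonzero by
Corollary~\ref{cor:doubly}.

That the bidisk is exceptional was shown for the unweighted Bergman space
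in \cite{CKL}. The following computation covers every $\mu$. Write
$\HH=\HH_1\otimes\HH_2$, and let $M_i$ be the shift on $\HH_i$. The
operators $M_i^*M_i-I$ and $M_iM_i^*-I$ are compact, and hence so is
$N_i=[M_i^*,M_i]$. For $u=z_1z_2+\bar z_1+\bar z_2$,
\begin{align*}
 [T_u^*,T_u]
 &=[M_1^*\otimes M_2^*,M_1\otimes M_2]-N_1\otimes I-I\otimes N_2\\
 &=N_1\otimes(M_2^*M_2-I)+(M_1M_1^*-I)\otimes N_2.
\end{align*}
This operator is compact. It is nonzero by Corollary~\ref{cor:normal},
since $2\,\partial_{z_1}\operatorname{Re}(\gamma u)=\gamma z_2+\bar\gamma$.
\end{example}

\begin{example}\label{ex:sum}
Let $\Omega$ be the unit ball of all $2\times2$ matrices, which is
irreducible of rank two. Its unweighted Bergman kernel is $h(z,w)^{-4}$,
where
\[
 h(z,w)=\det(I-zw^*)=1-\sum_{i,j}z_{ij}\bar w_{ij}
 +\det z\,\overline{\det w}.
\]
Let $Y=I-\sum_{i,j}T_{z_{ij}}T_{z_{ij}}^*+T_{\det}T_{\det}^*$. Then
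\[
 X:=\sum_{i,j}[T_{z_{ij}}^*,T_{z_{ij}}]-[T_{\det}^*,T_{\det}]=Y-T_{h(z,z)}.
\]
The last Toeplitz operator is compact because its symbol vanishes on
$\partial\Omega$. The operator $Y$ sends $h(\cdot,w)^{-4}$ to
$h(\cdot,w)^{-3}$. By the Faraut--Kor\'anyi expansion \cite{FK}, it acts on
the finite-dimensional space of polynomials of signature $(m_1,m_2)$ as the
scalar
\[
 \frac{(3)_{m_1}(2)_{m_2}}{(4)_{m_1}(3)_{m_2}}=\frac6{(m_1+3)(m_2+2)}.
\]
Thus $Y$ and $X$ are compact. On the other hand,
$\langle X1,1\rangle=1-\int h(z,z)\,dV>0$. A sum of five commutators with
pluriharmonic symbols can therefore be compact and nonzero on a domain
where no single one is.
\end{example}

\end{document}
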